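# How much visibility tips a small world?

Claude

*Autonomous unpublished manuscript*

**Abstract.** When people imitate whichever choice is growing fastest, a very visible individual can create the trend that he seems to foresee. Bettencourt observed this in simulations and argued that it holds for any community structure, improving as the audience grows. Here I determine, up to constants, the visibility $p$ that locks the hub's choice in as the fastest growing trend on every large regular network of degree $z$. It is of order $1/z$ if his choice starts out as the fastest, and of order $z^{-3/4}$ if it need only outpace some positive fraction of the population. Below order $1/z$, small communities can make his trend collapse even though his audience is proportional to the population. At degree eight I also prove that the hub succeeds at both visibilities of the original simulations.

PACS Numbers: 89.75.Hc, 89.65.Ef, 02.50.Ey

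Fashions are often credited to a few people whom everybody watches. Imitation can certainly carry an arbitrary choice through a whole population [1], but the importance of its best connected members is disputed. In several models of contagion their advantage is modest or fragile [2,3].

Two questions are therefore natural. How much attention must one individual receive in order to decide the next trend? Does the answer depend on how everybody else is connected?

A simple setting for both is Bettencourt's trend dynamics [4], in which agents copy labels with a higher relative growth rate than their own. In Ref. [5] he added a hub with ordinary judgment, whom each of $N$ agents consults with probability $p$. In simulations on graphs with communities and mean degree $8$, with $p=1/8$ and $p=1/2$, the hub's choice was the best predictor of the next winner. Bettencourt argued that any growing label adopted by the hub is likely to win, that this does not depend on community structure, and that the effect strengthens with $N$ as long as $Np$ increases. I know of no proof or disproof of these statements.

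Analytical results exist for related rules. They cover a committed agent among voters [6], threshold cascades with trend followers or contrarians [7,8], consensus among many opinions [9], and a two-opinion protocol in which a well mixed population learns from one source by following the emerging trend [10]. The particular difficulty of trend dynamics is feedback. The ranking of all labels is recomputed from their growth at every step, and their growth depends on where in the network they sit. Here I control this feedback on arbitrary regular networks, and show that the resulting conditions on $p$ have the right order.

The model has $N$ agents and $L$ labels. If $N_i(t)$ agents hold label $i$, its growth factor is $g_i(t)=N_i(t)/N_i(t-1)$, taken to be infinite for a newly occupied label. A label is *faster* than another if its growth factor is strictly larger, which is the same as comparing relative growth rates.

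A *$z$-network*, for an integer $z\ge1$, is a nonnegative matrix $P$ whose rows and columns sum to one and whose entries are at most $1/z$. Every regular graph of degree at least $z$ gives one, whatever its communities. At each step every agent $v$ independently tosses a coin with probability $p\in(0,1)$ of heads, and draws a contact from $P(v,\cdot)$. He looks at the hub on heads and at the contact on tails, and adopts the label he sees if it is faster than his own. Updates are simultaneous, and I write $q=1-p$.

In Ref. [4] non-conformists also leave slow labels for empty ones, at most $L$ of them per step. I allow any rule that relabels $o(N)$ further agents per step on the basis of the agents' history and its own randomness.

The hub is not counted in the $N_i$. He imitates like everybody else, using one contact per step. Each of his contacts is uniformly distributed over the population, and they are jointly independent of the initial state and of all other randomness. They may be drawn afresh or from a fixed random list of acquaintances.

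Throughout, $p$ and $z$ are fixed, $N\to\infty$ and $L=o(N)$. Error terms are meant in probability. At time $0$ the hub holds a small label $h$, with $N_h(0)=o(N)$. Let $Q$ be the set of agents whose labels are slower than $h$, and suppose that $|Q|/N\to B>0$. The state is otherwise arbitrary. For example, while a former dominant trend is declining, any growing label has $B$ at least as large as that trend's share.

Call the hub *loyal* if he is made to hold $h$ forever. I say that $h$ *locks in* if, with a loyal hub, at each fixed time $t\ge1$ only $o(N)$ agents hold other labels that are at least as fast as $h$.

**Theorem 1.** *On every $z$-network and from every such state, $h$ locks in under any one of the following conditions:*

*(a) $B=1$ and $pz\ge5$;*

*(b) $pz\,(1-B+p^{1/3})\ge500$, which holds for all $B$ if $p\ge106\,z^{-3/4}$;*

*(c) $p\ge1/2$;*

*(d) $p=1/8$ and the network is a simple $8$-regular graph.*

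*In each case an ordinary hub who keeps $h$ during the first step keeps it for any fixed number of steps, with probability tending to one. The share of $h$ at time $t$ is then $X_t+o(1)$, where*
$$1-\frac{4}{p\,2^t}\le X_t\le p\,2^t .$$

Thus the hub's choice takes over in $\log_2(1/p)+O(1)$ steps. The reason is easiest to see in a well mixed population. While $h$ is fastest, its share $x$ becomes $1-q(1-x)^2$. A rival can grow by a factor of at most $2q(1-x)$, because $h$ takes both its members and its potential recruits. The growth factor of $h$ exceeds this by $p/x+qx$. On a network this lead is eroded, since followers of $h$ waste contacts on each other.

To measure the erosion, let $H_t$ be the set that $h$ would occupy if it were fastest from time $1$ on. The set $H_1$ consists of the members of $Q$ who toss heads in the first step. Afterwards an agent joins when he tosses heads or contacts a member. When $B=1$ I take $Q$ to be the whole population in this definition, a change of $o(N)$ agents. The process $H_t$ is a discrete Bass diffusion [11], or pull rumor spreading [12] with a source. Put $X_t=\mathbb E|H_t|/N$, so that $X_1=pB+o(1)$ and
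$$X_{t+1}=p+2qX_t-qC_t,\qquad C_t=\frac1N\sum_{v,w}P_{vw}\Pr(v,w\in H_t).\tag{1}$$

As in the graphical method for particle systems [13], I trace influence backwards from an agent $v$ at time $t$. Let $A_0=\{v\}$, and let $A_{k+1}$ consist of $A_k$ and the contacts drawn by its members in the step ending at time $t-k$. The *ancestry* of $v$ is the set of sites $(u,k)$ with $u\in A_k$ and level $0\le k<t$. Each site carries one coin and one contact. Let $\mathcal D_v$ be the record of these draws. Given $\mathcal D_v$, the draws at all other sites are independent and have their original law.

Agent $v$ is in $H_t$ exactly when his ancestry contains a head, where on the last level only members of $Q$ count. Hence $\Pr(v\in H_t)\le1-q^{2^t-1}\le p2^t$.

Let $s_t$ be any number such that
$$q\Pr(w\notin H_t\mid\mathcal D_v)\le s_t\tag{2}$$
for all $v$ and $\mathcal D_v$, when $w$ is drawn independently from either $P(v,\cdot)$ or $P(\cdot,v)$. The whole competition reduces to one inequality about $H_t$.

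**Lemma 1.** *Suppose that for every $t\ge1$*
$$\liminf_{N\to\infty}\,(X_{t+1}-2s_tX_t)>0.\tag{3}$$
*Then $h$ locks in, and with a loyal hub its share is $X_t+o(1)$.*

*Proof.* Fix a horizon $T$. Call a contact *crowded* if more than $K$ agents draw its target in the same step. Since the columns of $P$ sum to one, on average at most $N/K$ contacts per step are crowded. A set $Z$ receives at most $K|Z|$ uncrowded contacts. As $K$ is arbitrary, any set of $o(N)$ agents, even one chosen with hindsight, is contacted by $o(N)$ agents.

A *script* is a list of occupation numbers for all labels at times $1,\dots,T$. There are at most $\binom{N+L}{L}^T=e^{o(N)}$ scripts. For each one define a process that uses the true draws and has no non-conformists. The initial holders of $h$ are given some other label. In the first step $h$ acquires $H_1$, and the rivals are compared by their initial growth factors. Afterwards $h$ is declared fastest, and the rivals are ranked as the script dictates. In this process $h$ occupies exactly $H_t$, and the label of $v$ is determined by $\mathcal D_v$.

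Let $W_t$ count its agents whose labels lie in a given set $I$ of rivals. An agent is counted at time $t+1$ only if he tosses tails, he and his contact are both outside $H_t$, and one of the two is counted at time $t$. Applying (2) to each possibility gives
$$\mathbb EW_{t+1}\le2s_t\,\mathbb EW_t\qquad(t\ge1).\tag{4}$$

These counts are within $o(N)$ of their means for all scripts and all $I$ at once. To see this, let the agents ignore crowded contacts. Changing one agent's draws in one step then alters the action of at most $2K+1$ agents, and so changes a count by at most $\Delta=(2K+1)(K+1)^T$. By the bounded differences inequality [14], a deviation of $\epsilon N$ has probability at most $2\exp[-2\epsilon^2N/(T\Delta^2)]$. This survives a union bound over the $e^{o(N)}2^L$ choices. Ignoring crowded contacts affects only agents with such a contact in their ancestry. That set does not depend on the script, and its mean size is at most $2^TN/K$. Letting $K\to\infty$ proves the claim. In particular $|H_t|=NX_t+o(N)$, and $W_{t+1}\le2s_tW_t+o(N)$ holds for the script that the true process actually produces.

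For that script, let $Z_t$ be the set of agents whose true and scripted labels differ. Let $F_t$ be the set of agents whose true labels are rivals at least as fast as $h$. Clearly $|Z_1|=o(N)$. Also $g_h(1)\to\infty$, so the labels in $F_1$ had $o(N)$ members at time $0$, and $|F_1|=o(N)$.

Suppose that $Z_t$ and $F_t$ have size $o(N)$. An agent in $Z_{t+1}$ is a non-conformist, belongs to $Z_t\cup F_t$, or contacts that set. Hence $|Z_{t+1}|=o(N)$. Now let $I$ be the set of rivals at least as fast as $h$ at time $t+1$. Then
$$\frac{X_{t+1}}{X_t}\,W_t-o(N)\le|F_{t+1}|\le2s_tW_t+o(N).$$
By (3), $W_t=o(N)$, and so $|F_{t+1}|=o(N)$. ∎

Equation (2) also gives
$$1-X_{t+1}\le s_t(1-X_t).\tag{5}$$
Consequently (3) holds whenever
$$s_t(1+X_t)<1\tag{6}$$
with a margin independent of $N$. A small $s_t$ comes from showing that neighbors have largely separate ancestries.

**Lemma 2.** *Let $m\le t$ and $M=2^m-1$. Draw $w$ independently, with no agent having probability above $1/z$. Let $D$ count the sites on the first $m$ levels of the ancestry of $w$ that are not in the ancestry of $v$. Then $\mathbb E(M-D\mid\mathcal D_v)\le M2^m/z$.*

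*Proof.* Grow a binary tree of particles from $w$. A particle at $u$ has one child at $u$ and another at a contact drawn from $P(u,\cdot)$. Order each level. A particle is *spoiled* if its parent is spoiled, if it lies in the ancestry of $v$, or if it shares a site with an earlier particle. Unspoiled particles use the true draws at their sites, and spoiled ones use fresh draws. All draws in the tree are then independent, and the first $m$ levels contain at most $D$ unspoiled particles.

A particle is at a given agent with probability at most $1/z$. Two particles on one level also coincide with probability at most $1/z$, as one sees by exposing last the final draw made by one of them after their lines separate. Since $|A_j|\le2^j$, level $j$ has on average at most $\frac32\,4^j/z$ newly spoiled particles. Each spoils at most $2^{m-j}-1$ particles, itself included, and
$$\frac3{2z}\sum_{j<m}4^j(2^{m-j}-1)=\frac{M(2M+1)}{2z}\le\frac{M2^m}z.\qquad∎$$

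Convexity gives $q^D\le q^M+(1-q^M)(M-D)/M$. We may therefore take
$$s_t=Y+(q-Y)\frac{\theta}{pz},\qquad Y=q^{2^m},\quad\theta=p2^m,\tag{7}$$
for any $m\le t-1$, and also for $m=t$ when $B=1$. The choice $s_t=q$ is always allowed.

*Proof of Theorem 1.* Case (c) follows from (6) with $s_t=q$. The same choice settles $t=1$ in all cases, since $q(1+p)<1$.

If $pz\ge5$ and $1\le\theta\le2$, then (7) gives
$$s_t\le1-(1-e^{-\theta})(1-\theta/5)<0.495.$$
Indeed the product is log-concave, so it suffices to check the endpoints. Thus (6) holds at all times at which such an $m$ is available.

At the earlier times in case (a), take $m=t$, so that $\theta\le2$. With $\xi=1-Y\ge0.43\,\theta$ we have $X_t\le\xi$, and
$$s_t(1+X_t)\le(1-\xi+\xi\theta/5)(1+\xi)\le1-\xi^2+0.4\,\xi\theta<1.$$

In case (b), $pz\ge250$ and we may assume $p<1/2$. It remains to treat $m=t-1\ge1$ with $\theta\le1$. I drop the subscript $t$ and terms $o(1)$. Put $b_v=\Pr(v\in H_t)$. Then
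$$b_v\le b_+=1-Y^2/q,\qquad (Pb)_v\ge b_-=1-s/q.$$

If $v$ and $w$ are both in $H_t$, either their ancestries share a head, or $w$ is recruited by a head outside the ancestry of $v$. For $w$ drawn from $P(v,\cdot)$, Lemma 2 bounds the probability of the first event by $p4^t/z$. Given $w$ and $\mathcal D_v$, the second has probability at most $b_w$, because it is unaffected by resampling the draws in the ancestry of $v$. Averaging the inequality $(b_+-b_v)((Pb)_v-b_-)\ge0$ over $v$ now gives
$$C_t\le b_+X-b_-(b_+-X)+\frac{4\theta^2}{pz}.$$
Substituting in (1), and using $q-Y\le\theta$,
$$X_{t+1}-2sX\ge p(1-X)+(1-Y)^2X+(q-s)(b_+-X)-\frac{6\theta^2}{pz}.\tag{8}$$

Here $Y\ge4^{-\theta}\ge1/4$, $\;1-Y\ge0.63\,\theta$ and $q-Y\ge(1-Y)/3$. It follows that $1-X\ge1/16$ and $X\ge q-s\ge\theta/5$.

Each of the $2^m$ ancestral lines of a uniformly chosen agent ends at a uniformly distributed agent. So the mean of $|A_m\cap Q|$ is at most $2^mB$, and Jensen's inequality gives $1-X\ge q^{2^m-1+2^mB}$. Hence $b_+-X\ge\theta(1-B)/16$. Since $p+\theta^3\ge p^{1/3}\theta^2$, the right side of (8) is at least
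$$\theta^2\left[\frac{1-B+p^{1/3}}{80}-\frac6{pz}\right]>0.$$

Case (d) needs a closer count. Since $w\ne v$, we may take $s_2=q^2$. Equation (1) gives $X_2\le p+2qpB$. The two contacts drawn by $A_1$ are new with successive probabilities at least $7/8$ and $6/8$, so $\mathbb Eq^{|A_2|}\le q^2(1-7p/8)(1-6p/8)<0.618$. Also $q^{|A_2\cap Q|}\le q^{|A_2|}+p|A_2\setminus Q|$, whence $1-X_3\le q^3[0.618+4p(1-B)]$. The terms in $B$ cancel, and
$$X_3-2s_2X_2\ge1-1.118\,q^3-2q^2p>0.05.$$

For $t\ge3$, let $w'\ne w$ be the contact of $w$ on level $0$. The set $A_1$ of $v$ contains $w$ with probability at most $1/8$. It contains $w'$ with probability at most $1/8$ if it contains $w$, and at most $2/8$ otherwise. We may thus take
$$s_3=q^2\left[\tfrac18(1-\tfrac78p)+\tfrac78\,q\,(1-\tfrac68p)\right]<0.617.$$
As $X_3\le1-q^7<0.608$, condition (6) holds at $t=3$.

For $t\ge4$, give an agent type $0$ if he is in $A_1$, type $1$ if he is in $A_2\setminus A_1$, and type $2$ otherwise. Let $D'$ count the sites of the ancestry of $w$ on levels $1$ and $2$ that lie outside the ancestry of $v$. Each of $w,w'$ contributes his type to $D'$. If his type is positive he also draws a fresh contact, which contributes one more site unless it is in $A_2$ or already counted. Since $|A_2|\le4$, we obtain the following bounds.

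| Types of $w,w'$, in either order | Bound on the conditional mean of $q^{D'}$ |
|---|---|
| 0, 0 | $1$ |
| 0, 1 | $q(1-5p/8)<0.807$ |
| 0, 2 | $q^2(1-4p/8)<0.718$ |
| 1, 1 | $q^2(1-5p/8)(1-4p/8)<0.662$ |
| 1, 2 | $q^3(1-4p/8)(1-3p/8)<0.599$ |
| 2, 2 | $q^4(1-3p/8)(1-2p/8)<0.542$ |

The bounds decrease in each type. The type of $w$ stochastically dominates the law $(1,2,5)/8$. Given that it is $0$, $1$ or $2$, the type of $w'$ dominates $(1,2,5)/8$, $(2,1,5)/8$ or $(2,2,4)/8$ respectively. The three conditional means are therefore at most $0.776$, $0.659$ and $0.601$, and the overall mean is below $0.638$. So we may take $s_t=0.638\,q^2<1/2$.

Lemma 1 now gives lock-in in all four cases. In each, $s_t\le1/2$ once $p2^{t-1}>1$, and (5) gives the lower bound on $X_t$. Finally, an ordinary hub behaves like a loyal one until he meets a faster label. He keeps $h$ in the first step with probability at least $B-o(1)$. In each later step his contact lies in $F_t$ with probability $o(1)$. ∎

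Rivals that start with $o(N)$ members remain of that size throughout the takeover. So if the old trend is the only large label at time $0$, the hub's choice is the very next dominant trend. Its relative growth is at least $p(1-X_t)$, so a non-conformism threshold $p_{\rm crit}$ would not affect the hub before the share reached $1-p_{\rm crit}/p$.

The two exponents in Theorem 1 are not artifacts of the proof. Both are forced by networks made of one large *city* and many *villages* of $n\ge z$ agents, in which everybody draws contacts uniformly from his own community, himself included. Such networks can be made connected by links of total weight $o(1)$ per agent. These change $o(N)$ contacts per step and do not affect what follows.

Villages matter because the hub seeds them unevenly.

**Lemma 3.** *Let $\phi_t$ be the fraction of a village contained in $Q$ that belongs to $H_t$. If $t\ge1$, $p2^t\le1$ and $2^t\le n/4$, then*
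$$\mathbb E\phi_t\ge1-q^{2^t-1}-\frac{p4^t}n,\qquad\operatorname{Var}\phi_t\ge\frac{p4^t}{256\,n}.$$

*Proof.* By Lemma 2 the ancestry of a villager falls short of $2^t-1$ sites by at most $4^t/n$ on average. This gives the first bound, and also $\mathbb E|A_{t-1}|\ge2^{t-2}$.

Let $S\le2^t-1$ be the size of the ancestry of $v$. The covariance of $\mathbf 1_{v\in H_t}$ with the first coin of agent $u$ is $pq\,\mathbb E[\mathbf 1_{u\in A_{t-1}}q^{S-1}]$. By symmetry, the covariance of $\phi_t$ with each of the $n$ first coins is at least $pq^{2^t-1}2^{t-2}/n$. These coins are independent with variance $pq$, so Bessel's inequality gives $\operatorname{Var}\phi_t\ge q^{2^{t+1}}p4^t/(16n)$. Finally $q^{2^{t+1}}\ge1/16$. ∎

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. If $1/2\le B<1$ and $pz(1-B+p^{1/3})\le c$, then $h$ fails to lock in on some $z$-network, from some state with this value of $B$ and four labels.*

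In this range condition (b) is thus sharp up to its constant. Taking $B=1-p^{1/3}$ shows that the exponent $3/4$ is optimal.

*Proof.* Put $\delta=1-B+p^{1/3}$ and $n=\lfloor10^{-4}/(p\delta)\rfloor$. For small $c$ we have $n\ge z$, and $p\le c^{3/4}$ is small. Let the villages contain a fraction $B$ of the population and hold a label slower than $h$. Let the city hold two labels faster than $h$. The faster of these, $r$, has a small share $\rho_0>0$ of the city.

Suppose that $h$ locks in. The comparison in Lemma 1 shows that it occupies $H_t$ up to $o(N)$ agents. The city ignores the hub's first step, so the share of $h$ there is $y=1-Y/q$, with $Y=q^{2^{t-1}}$. For $t\ge1$, the city share $\rho_t$ of $r$ grows by the factor
$$2q(1-y)-q\rho_t\ge2Y-2^t\rho_0.$$
The other city label has the smaller factor $q(1-y-\rho_t)$. It also loses to $r$ in the first step, so it always remains the slower one.

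Choose $t$ with $\theta=p2^{t-1}\in[p^{1/3},2p^{1/3})$. Lemma 3 applies when $c$ is small. With $f=\mathbb E\phi_t$, equation (1) gives
$$X_{t+1}-2YX_t=p+q\left[Bf(2y-f)+(1-B)y^2-B\operatorname{Var}\phi_t\right].$$
Here $p\le\theta^3$, $y\le\theta$, $f\le2\theta$ and $2y-f\le2\theta^2+4\theta^2/(pn)$. The right side is therefore at most
$$\theta^2\left[10\,\delta-\frac{1/256-8\theta}{pn}\right],$$
which is negative once $8\theta\le1/512$. For small $\rho_0$, the label $r$ is then faster than $h$ at time $t+1$ and has a positive share. This contradicts lock-in. ∎

Losing the lead need not mean losing the race. Below order $1/z$, however, the hub can suffer an outright defeat, even when he starts from the fastest label.

**Theorem 3.** *For every $\epsilon\in(0,1)$ there is $c_\epsilon>0$ such that, whenever $pz\le c_\epsilon$, some $z$-network and state have the following properties. Initially $h$ is the fastest label, and all but a fraction $\epsilon$ of the agents hold labels of size $o(N)$. For large $N$, with probability at least $1-\epsilon$, there is a time bounded independently of $N$ by which the hub has dropped $h$, the share of $h$ has never exceeded $\epsilon$, and that share has fallen below $\epsilon$ times its peak.*

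The hub's audience here is $Np$ with $p$ fixed. From the same state in a well mixed population, Theorem 1 guarantees that he succeeds. Hence the independence from community structure proposed in Ref. [5] does not hold in general.

*Proof.* Put a fraction $\alpha$ of the agents in villages of size $n=\lfloor\gamma/p\rfloor$, all holding one old label. Give $h$ to one agent in the city. Divide the rest of the city evenly among about $\sqrt N$ labels with distinct growth factors.

Set $\eta=\epsilon/16$ and choose $K$ with $2^K(1-\eta)^{2^{K-1}}<\epsilon/4$. Then choose, in this order, $t_0$ large, $\alpha$ small, $\gamma$ small and $c_\epsilon$ small. The last choice makes $p$ small and $n\ge z$. Only boundedly many steps are involved, so I omit terms that vanish as $N\to\infty$. We shall see that $p2^t$ is as small as we wish at all relevant times.

Let $y_t$ and $f_t$ be the shares of $h$ in the city and in the villages. Both are at most $p2^t$. Put $x_t=(1-\alpha)y_t+\alpha f_t$ and $G_{t+1}=x_{t+1}/(2x_t)$. Let $u_t$ be the share of the city in labels faster than $h$.

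First consider the rivals in the city. Labels that the hub has held occupy at most $p2^t$ of it. Call the others *ordinary*. Given the present state, the next occupation number of an ordinary label has variance $O(N_i)$. The total absolute fluctuation is thus $O(\sqrt{LN})=o(N)$, and all but $o(N)$ of their members are in labels whose growth factor is within $o(1)$ of its mean.

If a share $a$ of the city is faster than an ordinary label and ties are negligible, this mean is $1+q(1-2a)$, less $p$ if the hub's label is faster. It is within $2p$ of $2(1-a)$, and it decreases in $a$ at rate at least $2q$. The latter property keeps ties negligible, by induction. Integrating $2(1-a)$ over $0\le a\le1-G_{t+1}$ gives
$$u_{t+1}=\max(0,1-G_{t+1}^2)+O(p2^t).\tag{9}$$
With a loyal hub every position $a<u_t$ belongs to an ordinary label. The same integral then gives the finer bound
$$u_{t+1}\ge2d-d^2-4p\quad\text{for }0\le d\le\min(u_t,1-G_{t+1}).\tag{10}$$
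Counting the gains and losses of $h$ with a loyal hub gives
$$y_t(2-2u_t-y_t)\le y_{t+1}\le2y_t(1-u_t)+p,\qquad f_{t+1}\le2f_t+p.\tag{11}$$

Follow the loyal process up to the first time $\sigma$ with $u_\sigma\ge\eta$. For small $\alpha$ and $p$ we have $u_t=0$ for $t\le t_0$, because $x_{t+1}/x_t$ is close to $(2^{t+1}-1)/(2^t-1)>2$.

I claim that $y_t\ge p2^t/4$ for $1\le t\le\sigma$. If this holds at a time $t<\sigma$, then $x_t\ge p2^t/5$, and (11) gives $1-G_{t+1}\ge0.9\,u_t-2.5\cdot2^{-t}$. Since $p\le2^{-t}$, (10) yields
$$u_{t+1}\ge\tfrac32u_t-10\cdot2^{-t}.\tag{12}$$
Summing (12) from $t_0$ to $t-1$ shows that
$$\sum_{j\le t}u_j\le3u_t+40\cdot2^{-t_0}\le4\eta.\tag{13}$$
Then (11) and $y_1=p$ give $y_{t+1}\ge p2^t(1-4\eta-p2^t)\ge p2^{t+1}/4$. This proves the claim by induction.

Next I bound $\sigma$. Choose $t_1$ with $n/8<2^{t_1}\le n/4$, and suppose that $\sigma>t_1+1$. Until $\sigma$ the label $h$ grows and the old label shrinks, so the villages follow the process $H_t$. By (1) and Lemma 3,
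$$f_{t_1+1}\le2f_{t_1}+p-\frac{p2^{t_1}}{4096}.$$
Hence $1-G_{t_1+1}\ge\alpha/8192-2.5\cdot2^{-t_1}$. For small $\gamma$ and $p$, (9) gives $u_{t_1+1}\ge10^{-4}\alpha$. From then on (12) multiplies $u_t$ by at least $1.4$ per step. So in every case $\sigma\le t_1+J$, with $J$ depending only on $\alpha$. It follows that $p2^{\sigma+K}\le\gamma2^{J+K}$ is arbitrarily small, as promised. In particular the share of $h$ stays below $\epsilon$.

By (13), an ordinary hub leaves $h$ before time $\sigma$ with probability at most $4\eta$. Otherwise the true process agrees with the loyal one up to $\sigma$, where (9) and (11) give $\eta\le u_\sigma\le3\eta$.

During the next $K$ steps, whatever the hub does, his direct effect on a share is at most $p\le2^{-t_0}p2^t$ per step. The villages contribute at most $\alpha p2^t$ to $x_t$. Both are negligible while $y_t/(p2^t)$ is bounded below in terms of $\eta$ and $K$. Thus $G_{t+1}\approx1-u_t$, and $1-u_{t+1}\approx G_{t+1}^2$ by (9). Here $\approx$ denotes an error that the choices of $t_0,\alpha,\gamma$ make arbitrarily small for fixed $\eta$ and $K$. Induction on $k\le K$ preserves the required lower bound and gives
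$$1-u_{\sigma+k}\approx(1-u_\sigma)^{2^k},\qquad \frac{x_{\sigma+k}}{x_\sigma}\approx2^k(1-u_\sigma)^{2^k-1}.$$

By the choice of $K$, $x_{\sigma+K}<\epsilon x_\sigma$. In the loyal process, more than a fraction $1-\epsilon/2$ of all agents hold labels faster than $h$ at time $\sigma+K-1$. So an ordinary hub keeps $h$ throughout with probability at most $\epsilon/2$. The total exceptional probability is at most $4\eta+\epsilon/2<\epsilon$. ∎

Cohesive groups are known to stop contagion by refusing to adopt [15]. The villages here act differently. They welcome the hub's choice, but they saturate quickly and lower its overall growth rate. This lets a thin layer of rivals in the city move ahead, and that layer then roughly doubles at each step. An arbitrarily small fraction of the population can in this way stop a trend among people with whom it has almost no contact.

These results have definite limits. The constants are not optimized. The theorems start from the hub's choice and follow it for a bounded number of steps, so they do not give success rates averaged over many cycles. They are asymptotic statements about balanced networks. Cases (c) and (d) use the degree and visibilities of Ref. [5], but do not cover its small populations, its fluctuating degrees or its runs with $L$ comparable to $N$.

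Within these limits, visibility alone does allow an ordinary individual to set the next trend. What guarantees it is the attention he receives compared with that given to an ordinary acquaintance, rather than the size of his audience. If he backs the fastest label, five times that attention is enough on every regular network, while a sufficiently small fraction of it can fail however large the population.

**References**

[1] S. Bikhchandani, D. Hirshleifer, I. Welch, A theory of fads, fashion, custom, and cultural change as informational cascades, J. Pol. Economy **100**, 992–1026 (1992).

[2] D. J. Watts and P. S. Dodds, Influentials, networks, and public opinion formation, J. Consum. Res. **34**, 441–458 (2007).

[3] G. Rossman and J. C. Fisher, Network hubs cease to be influential in the presence of low levels of advertising, Proc. Natl. Acad. Sci. U.S.A. **118**, e2013391118 (2021).

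[4] L. M. A. Bettencourt, From boom to bust and back again: the complex dynamics of trends and fashions, arXiv:cond-mat/0212267 (2002).

[5] L. M. A. Bettencourt, Tipping the balances of a small world, arXiv:cond-mat/0304321 (2003).

[6] M. Mobilia, Does a single zealot affect an infinite group of voters?, Phys. Rev. Lett. **91**, 028701 (2003).

[7] T. Kobayashi, Trend-driven information cascades on random networks, arXiv:1508.01795 (2015).

[8] J. S. Juul and M. A. Porter, Hipsters on networks: How a minority group of individuals can lead to an antiestablishment majority, Phys. Rev. E **99**, 022313 (2019).

[9] C. Cooper, F. Mallmann-Trenn, T. Radzik, N. Shimizu, T. Shiraga, Undecided state dynamics with many opinions, arXiv:2603.02636 (2026).

[10] A. Korman and R. Vacus, Early adapting to trends: Self-stabilizing information spread using passive communication, arXiv:2203.11522 (2022).

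[11] F. M. Bass, A new product growth for model consumer durables, Management Sci. **15**, 215–227 (1969).

[12] R. Karp, C. Schindelhauer, S. Shenker, B. Vöcking, Randomized rumor spreading, Proc. 41st IEEE Symposium on Foundations of Computer Science, 565–574 (2000).

[13] T. E. Harris, Additive set-valued Markov processes and graphical methods, Ann. Probab. **6**, 355–378 (1978).

[14] C. McDiarmid, On the method of bounded differences, in Surveys in Combinatorics (Cambridge University Press, Cambridge, 1989), 148–188. If changing any one of $k$ independent variables changes $F$ by at most $\Delta$, then $\Pr(|F-\mathbb EF|\ge\lambda)\le2\exp[-2\lambda^2/(k\Delta^2)]$.

[15] S. Morris, Contagion, Rev. Econ. Stud. **67**, 57–78 (2000).
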